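\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{{\bf A short proof of the scaling window\\ for mean-field percolation of averages}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of the complete graph on $n$ vertices independent
exponential weights of mean $n$, and consider the longest path of
average weight at most $\lambda$. Ding (2013) proved that its length
has order $(\log n)^3$ when $\lambda$ lies in a window of width of
order $(\log n)^{-2}$ around $1/\e$, and is at least a power of $n$
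somewhat above this window.

We give a short elementary proof, based on one explicit solution of
the equation $g'(x)=\lambda g(x+1)$. The upper bound is an induction
on the number of vertices. The lower bound is a breadth-first search
with one Chernoff bound per generation. No second moment over paths
is needed, and no estimate on random walks or branching random walks.
The same argument covers the subcritical regime and recovers the
location of the second transition, found by A\"id\'ekon and Hu (2025).
\end{abstract}

\section{Introduction}

This paper concerns light paths in the stochastic mean-field distance
model, in which the edges of the complete graph on $n$ vertices carry
independent exponential weights $X_e$ of mean $n$. For a
self-avoiding path $\gamma$, write $|\gamma|$ for its number of edges
and $X(\gamma)$ for its total weight. For $\lambda>0$ put
$$L(n,\lambda)=\max\{|\gamma|: X(\gamma)\leq\lambda|\gamma|\}\,.$$
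Aldous \cite{Aldous98} showed that $L(n,\lambda)$ becomes linear in
$n$ as $\lambda$ passes $1/\e$, and later asked what happens near
that point. Ding \cite{Ding13} answered the question in three
theorems, which we reprove here. Throughout, let
$$\alpha^\star=\frac{\pi^2}{2\e}=1.815\ldots$$
The main theorem describes the scaling window.

\begin{theorem}\label{thm-critical}
Fix $0<\alpha<\alpha^\star$. There are constants $c,C>0$, depending
only on $\alpha$, such that whenever
$\e^{-1}-(\log n)^{-2}\leq\lambda\leq\e^{-1}+\alpha(\log n)^{-2}$,
$$\P\left(c(\log n)^3\leq L(n,\lambda)\leq C(\log n)^3\right)\to1\,.$$
\end{theorem}

\noindent{\bf Remark.} Theorem 1.1 of \cite{Ding13} is this statement
for some small absolute constant $\alpha$. Our proof allows, for
example, $\alpha=1$, $c=1/700$ and $C=2$.
\smallskip

Above the window, the length is at least a power of $n$.

\begin{theorem}\label{thm-super}
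Fix $\beta>\alpha^\star$ and $0<\kappa<1-\sqrt{\alpha^\star/\beta}$.
Whenever $\lambda\geq\e^{-1}+\beta(\log n)^{-2}$,
$$\P\left(n^{\kappa}\leq L(n,\lambda)\leq 8n(\lambda-\e^{-1})\right)\to1\,.$$
\end{theorem}

\noindent{\bf Remark.} The choice $\beta=4$, $\kappa=1/4$ gives
\cite[Theorem 1.2]{Ding13}. The threshold $\alpha^\star$ and the
exponent $1-\sqrt{\alpha^\star/\beta}$ are due to A\"id\'ekon and Hu
\cite{AH25}.
\smallskip

The last theorem treats all values of $\lambda$ below the window.

\begin{theorem}\label{thm-sub}
Whenever $0<\lambda\leq\e^{-1}-(\log n)^{-2}$, we have, with
$\eta=-\log(\e\lambda)$,
$$\P\left(\Big\lfloor\frac{\log n}{250\,\eta}\Big\rfloor\leq
L(n,\lambda)\leq\frac{3\log n}{\eta}\right)\to1\,.$$
\end{theorem}

\noindent{\bf Remark.} Theorem 1.3 of \cite{Ding13} is written with
$\e^{-1}-\lambda$ in place of $\eta$. The ratio
$\eta/(\e^{-1}-\lambda)$ lies between $\e$ and $1/\lambda$, so the
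two forms agree up to constants when $\lambda$ is bounded away from
$0$. As $\lambda\to0$, the form with $\eta$ is the correct one.

\medskip

\noindent{\bf Related work.} Ding's proof estimates the probability
that a random walk bridge stays in a narrow strip. It then applies
the first and second moment methods to paths whose partial sums are
so confined, sorting pairs of paths by the numbers of edges and of
segments that they share. The polynomial lower bound requires further
estimates for bridges with some increments prescribed. Related
methods were used by Ding and Goswami \cite{DG15} for fixed $\lambda$
slightly above $1/\e$, and by Mathieu and Wilson \cite{MW13} and
Ding, Sun and Wilson \cite{DSW15} for the cycle of minimum mean weight.

The closest work to ours is that of A\"id\'ekon and Hu \cite{AH25},
who found the limit of $L(n,\lambda)/(\log n)^3$ inside the window
and the exponent of $L(n,\lambda)$ above it. Their upper bound
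combines a truncated first moment with a confinement estimate for
random walks. For the lower bound they explore the graph, keeping at
most $N$ vertices in each generation, and we take this idea from
them. They couple the exploration to a branching random walk with
selection, control the particles at which the coupling fails, and
prove a limit theorem for the leftmost particle at times of order
$(\log N)^3$. Our argument needs neither the confinement estimate,
the coupling nor the limit theorem.

Our test function, an exponential times a sine, is also borrowed. It
is the front profile of Brunet and Derrida \cite{BD97}. Berestycki,
Berestycki and Schweinsberg \cite{BBS13} sum such a function over the
particles of a branching Brownian motion in a strip, and B\'erard and
Gou\'er\'e \cite{BG11} use such functions to bound survival
probabilities. B\'erard \cite{Berard08} bounds the speed of a
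selection model on $\mathbb Z$ from below by comparing it with a
deterministic evolution with a cutoff. For the random walk underlying
the present model, the principal eigenvalue and eigenfunction in an
interval were computed in \cite{DSW15}, as an input to bridge
estimates. What we add is that, once the function is cut off at the
right places, a one-step identity yields both bounds directly on the
complete graph.

\medskip

\noindent{\bf Main ideas of the proofs.} Imagine a walker who starts
with a budget of $1$, pays $X_e/\lambda$ to cross an edge $e$, and
receives $1$ on each arrival. Every path she can afford has average
weight at most $\lambda$. The costs of the edges at a vertex have
intensity close to $\lambda$. So if we assign the value $g(x)$ to a
budget $x$, the expected total value of her possible next positions
is close to $\lambda\int_0^x g(x+1-t)\,dt$. Value is conserved when
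this equals $g(x)$, that is, when $g(0)=0$ and
$g'(x)=\lambda g(x+1)$.

The function $\e^{zx}$ solves the last equation when
$z\e^{-z}=\lambda$, and the two real roots $z$ become complex as
$\lambda$ passes $1/\e$. For $\lambda\approx\e^{-1}+\alpha^\star/h^2$
they give an oscillating solution, which is positive on $(0,h)$ and
grows there by a factor of about $\e^h$. This has two consequences.
First, a given vertex leads to a budget near $h$ with probability
$O(\e^{-h})$, so no vertex does if $\e^h\gg n$. This gives the upper
bound. Second, if we start $N\gg\e^h$ walkers, then no single walker
carries much of the total value. The total value therefore follows
its mean from one generation to the next, which gives the lower
bound.

\medskip

\noindent{\bf Discussion.} The upper bound \eqref{eq-upper} below has
the sharp constant of \cite{AH25}, and the lower bound in
Theorem~\ref{thm-super} has their sharp exponent. We do not reprove
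the matching halves of those two results, which go beyond
\cite{Ding13}. Nor does our search give a path of linear length for
fixed $\lambda>1/\e$, since it needs $N\to\infty$ vertices per
generation.

\medskip

\noindent{\bf Notation.} Paths are self-avoiding and may have no
edges. An event holds with high probability if its probability tends
to $1$ as $n\to\infty$. All limits are uniform over the stated ranges
of $\lambda$, and $n$ is assumed large in the proofs of the theorems.

\section{Behavior inside the scaling window}

This section contains the whole proof of Theorem~\ref{thm-critical}.

\subsection{A test function for light paths}

For real $h\geq5$, put $\theta=\pi/h$ and $a=\theta\cot\theta$, and
define
$$g(x)=\e^{a(x-1)}\,\frac{\sin\theta x}{\sin\theta}\,,\qquad
\lambda_h=\frac{\theta\,\e^{-a}}{\sin\theta}\,.$$
Since $a=1-\theta^2/3+O(\theta^4)$ and
$\theta/\sin\theta=1+\theta^2/6+O(\theta^4)$, we have
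\begin{equation}\label{eq-lambda}
\lambda_h=\e^{-1}\big(1+\theta^2/2+O(\theta^4)\big)
=\e^{-1}+\alpha^\star h^{-2}+O(h^{-4})\,.
\end{equation}

\begin{lemma}\label{lem-g}
For all $x\geq0$,
\begin{equation}\label{eq-identity}
\lambda_h\int_0^x g(x+1-t)\,dt=g(x)\,.
\end{equation}
Moreover, $g$ increases on $[1,h-1]$ and decreases on $[h-1,h]$, with
$g(1)=1$, $g(h-2)\geq\e^{h-4}$ and $g(h-1)\leq\e^h$.
\end{lemma}

\begin{proof}
By the addition formula,
$a\sin\theta x+\theta\cos\theta x=\frac{\theta}{\sin\theta}\sin(\theta(x+1))$.
Hence $g'(x)=\lambda_h g(x+1)$. This gives the monotonicity
statements and, as $g(0)=0$, the identity \eqref{eq-identity}.
Finally, $g(h-1)=\e^{a(h-2)}$ and
$g(h-2)=2\cos\theta\cdot\e^{a(h-3)}$, so the two bounds follow from
$1\geq a\geq\cos\theta\geq1-\theta^2/2\geq1-1/h$.
\end{proof}

\subsection{Upper bound}

We show that no path is much lighter than $\lambda_h$ times its
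length, once $h$ is a little larger than $\log n$.

\begin{lemma}\label{lem-upper}
Let $h\geq5$. With probability at least $1-n\e^{4-h}$, every path
$\gamma$ satisfies $X(\gamma)>\lambda_h(|\gamma|-h)$.
\end{lemma}

\begin{proof}
Give each edge the cost $t_e=X_e/\lambda_h$, which has density at
most $\lambda_h/n$. A walker with budget $x$ may cross $e$ if
$t_e\leq x$, and her budget then becomes $x+1-t_e$. Thus a crossing
is allowed exactly when the new budget is at least $1$. She
\emph{wins} if she can follow some path and end with budget at least
$h-2$. Let $p_m(x)$ be the probability that she wins when she is
restricted to a given set of $m\leq n$ vertices and starts at a given
one of them with budget $x$. We claim that
\begin{equation}\label{eq-induction}
p_m(x)\leq g(x)/g(h-2)\quad\mbox{for all }1\leq x\leq h-1\,.
\end{equation}
For $x\geq h-2$ the right side is at least $1$. For $x<h-2$ we use
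induction on $m$, starting from $p_1(x)=0$. The walker must first
cross one of $m-1$ edges, at some cost $t\leq x$. She must then win
from the budget $x+1-t\in[1,h-1]$ on the other $m-1$ vertices, where
the costs are independent of $t$. By a union bound and
\eqref{eq-identity},
$$p_m(x)\leq(m-1)\,\frac{\lambda_h}{n}\int_0^x p_{m-1}(x+1-t)\,dt
\leq\lambda_h\int_0^x\frac{g(x+1-t)}{g(h-2)}\,dt=\frac{g(x)}{g(h-2)}\,.$$
This proves \eqref{eq-induction}. So the probability that she wins
from some vertex with budget $1$ is at most $np_n(1)\leq n\e^{4-h}$.

Now suppose that a path $\gamma$ with edges $e_1,\ldots,e_\ell$ has
$X(\gamma)\leq\lambda_h(\ell-h)$. The sums
$s_j=\sum_{i\leq j}(1-t_{e_i})$ satisfy $s_0=0$ and $s_\ell\geq h$.
Choose $k\in\{0,\ldots,\ell\}$ minimizing $s_k$, and send the walker
along $e_{k+1},\ldots,e_\ell$ with initial budget $1$. Her budgets
$1+s_j-s_k$ are all at least $1$, and the last exceeds $h$. Hence she
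wins, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}: upper bound]
Take $h=\log n+\log\log n$, so that the event in
Lemma~\ref{lem-upper} has high probability. By \eqref{eq-lambda},
$\lambda_h-\lambda\geq(\alpha^\star-\alpha-o(1))(\log n)^{-2}$. On
that event, a path of average weight at most $\lambda$ satisfies
$\lambda|\gamma|>\lambda_h(|\gamma|-h)$. Therefore
\begin{equation}\label{eq-upper}
L(n,\lambda)\leq\frac{\lambda_h h}{\lambda_h-\lambda}
\leq\frac{1+o(1)}{\e(\alpha^\star-\alpha)}\,(\log n)^3\,,
\end{equation}
and we may take $C=1/(\alpha^\star-\alpha)$.
\end{proof}

\subsection{Lower bound}

We use the Chernoff bound in the following form. If $Y$ is a sum of
independent variables $Y_u\in[0,b]$ and $0<\delta<1$, then
\begin{equation}\label{eq-chernoff}
\P\big(Y<(1-\delta)\E Y\big)\leq\exp\big(-\delta^2\,\E Y/(2b)\big)\,.
\end{equation}
(Apply Markov's inequality to $\e^{-sY}$ with $s=\delta/b$, using
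$\E\e^{-sY_u}\leq1-(s-s^2b/2)\E Y_u$.) The next lemma gives the lower
bounds in all three theorems.

\begin{lemma}\label{lem-lower}
Let $0<\lambda\leq1$, $h\geq5$ and $0<\delta<1$, and let $N,\ell$ be
positive integers with $(\ell+h)N\leq\delta n$. Put
$r=\min\{1,(1-\delta)^2\lambda/\lambda_h\}$. Then
$$\P\big(L(n,\lambda)<\ell\big)\leq
\ell\exp\big(-\tfrac12\delta^2\e^{-h}Nr^{\ell}\big)\,.$$
\end{lemma}

\begin{proof}
Give each edge the cost $t_e=X_e/\lambda$, which is exponential with
rate $\lambda/n$, and order the vertices. We construct disjoint sets
$A_0,\ldots,A_\ell$ of at most $N$ vertices each, and give each of
their vertices $v$ a budget $x_v\in[1,h-1]$.

Let $A_0$ consist of the first $N$ vertices, each with budget $1$.
Given $A_0,\ldots,A_k$, let $U$ be the set of all other vertices, and
reveal the costs of the edges between $A_k$ and $U$. Call $u\in U$ a
\emph{child} if $t_{vu}\leq x_v$ for some $v\in A_k$. The first such
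$v$ is its \emph{parent}, and we set
$$x_u=\min\{x_v+1-t_{vu},\,h-1\}\,.$$
Let $A_{k+1}$ consist of the first $N$ children, or of all of them if
there are fewer than $N$.

Following parents back from a vertex $u\in A_\ell$ gives a path
$\gamma$ with $\ell$ edges and
$1\leq x_u\leq1+\ell-X(\gamma)/\lambda$. Hence $L(n,\lambda)\geq\ell$
whenever $A_\ell$ is nonempty. To see that it is likely to be
nonempty, we follow the total value
$$W_k=\sum_{v\in A_k}g(x_v)\,.$$

Fix $k<\ell$ and condition on the construction of $A_0,\ldots,A_k$.
Every edge revealed so far has an endpoint in
$A_0\cup\cdots\cup A_{k-1}$, so the costs between $A_k$ and $U$ are
still independent exponentials of rate $\lambda/n$. For $u\in U$, put
$Y_u=g(x_u)$ if $u$ is a child and $Y_u=0$ otherwise, and let
$Y=\sum_{u\in U}Y_u$. The $Y_u$ depend on disjoint sets of edges, so
they are independent. By Lemma~\ref{lem-g}, every child has
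$1\leq Y_u\leq\e^h$. As we keep either all the children or $N$ of
them,
\begin{equation}\label{eq-step}
W_{k+1}\geq\min\{Y,N\}\,.
\end{equation}

Next we bound the conditional mean of $Y$. A vertex $v\in A_k$ is
certainly the parent of $u$ if $t_{vu}\leq x_v$ and all other edges
from $A_k$ to $u$ cost more than $h$. In that case
$Y_u\geq g(x_v+1-t_{vu})$, because $g$ decreases on $[h-1,h]$. These
events are disjoint for different $v$, so \eqref{eq-identity} gives
$$\E Y_u\geq\sum_{v\in A_k}\e^{-\lambda(N-1)h/n}
\int_0^{x_v}g(x_v+1-t)\,\frac{\lambda}{n}\,\e^{-\lambda t/n}\,dt
\geq\frac{\e^{-Nh/n}}{n}\cdot\frac{\lambda}{\lambda_h}\,W_k\,.$$
Since $|U|\geq n-\ell N$ and $(1-\ell N/n)\e^{-Nh/n}\geq1-\delta$, we
obtain $\E Y\geq(1-\delta)(\lambda/\lambda_h)W_k$.

Suppose that $W_k\geq Nr^k$. Then
$(1-\delta)\E Y\geq Nr^{k+1}\geq Nr^\ell$. By \eqref{eq-chernoff} and
\eqref{eq-step}, we get $W_{k+1}\geq Nr^{k+1}$ except with
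conditional probability at most
$\exp(-\frac12\delta^2\e^{-h}Nr^\ell)$. Since $W_0=N$, a union bound
over $k<\ell$ shows that $W_\ell\geq Nr^\ell>0$ except with the
stated probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-critical}: lower bound]
Take $h=\frac14\log n$, $N=\lceil n^{1/2}\rceil$ and
$\delta=(\log n)^{-3}$. For any $0<\lambda\leq1$, write
$\eta=-\log(\e\lambda)$. By \eqref{eq-lambda},
$$\log\frac{\lambda_h}{(1-\delta)^2\lambda}
=\eta+\frac{8\pi^2+o(1)}{(\log n)^2}\leq\eta+\frac{80}{(\log n)^2}\,.$$
Suppose that a positive integer $\ell$ satisfies
\begin{equation}\label{eq-condition}
\ell\leq(\log n)^3\quad\mbox{and}\quad
\ell\,\big(\eta+80(\log n)^{-2}\big)\leq\tfrac18\log n\,.
\end{equation}
Then $(\ell+h)N\leq\delta n$ and $r^\ell\geq n^{-1/8}$, so
$\e^{-h}Nr^\ell\geq n^{1/8}$. By Lemma~\ref{lem-lower},
$L(n,\lambda)\geq\ell$ with high probability. Inside the window we
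have $\eta\leq3(\log n)^{-2}$, so \eqref{eq-condition} holds for
$\ell=\lceil(\log n)^3/700\rceil$.
\end{proof}

\section{The location of the second transition point}

Outside the window, the upper bounds come from the plain first
moment, as in \cite{Ding13}. There are at most
$\prod_{i=0}^{\ell}(n-i)\leq n^{\ell+1}\e^{-\ell^2/(2n)}$ paths with
$\ell$ edges. The weights have density at most $1/n$, so each such
path has weight at most $\lambda\ell$ with probability at most
$(\lambda\ell/n)^\ell/\ell!\leq(\e\lambda/n)^\ell$. Thus
\begin{equation}\label{eq-first}
\P\big(L(n,\lambda)=\ell\big)\leq n(\e\lambda)^\ell\,\e^{-\ell^2/(2n)}
\quad\mbox{for all }1\leq\ell<n\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-super}: upper bound]
Write $\lambda=\e^{-1}+\epsilon$, so that
$\e\lambda\leq\e^{3\epsilon}$. For $\ell>8\epsilon n$, the right side
of \eqref{eq-first} is at most
$n\e^{-\epsilon\ell}\leq n\e^{-8\epsilon^2n}$. Since
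$\epsilon\geq(\log n)^{-2}$, the sum over all such $\ell<n$ tends to
$0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-super}: lower bound]
As $L(n,\lambda)$ is nondecreasing in $\lambda$, we may assume that
$\lambda=\e^{-1}+\beta(\log n)^{-2}$. Fix $s,s'$ with
$\sqrt{\alpha^\star/\beta}<s<s'<1-\kappa$, and take
$$h=s\log n\,,\qquad N=\lceil n^{s'}\rceil\,,\qquad
\ell=\lceil n^\kappa\rceil\,,\qquad\delta=(\log n)^{-3}\,.$$
Then $(\ell+h)N\leq\delta n$. Since $\alpha^\star/s^2<\beta$,
\eqref{eq-lambda} shows that $r=1$ in Lemma~\ref{lem-lower}. Hence
$\P(L(n,\lambda)<\ell)\leq\ell\exp(-\frac12\delta^2n^{s'-s})\to0$.
\end{proof}

\section{From the subcritical regime to the window}

Both bounds in this regime follow from estimates already proved.

\begin{proof}[Proof of Theorem~\ref{thm-sub}]
For $\ell>3\eta^{-1}\log n$, the right side of \eqref{eq-first} is at
most $n\e^{-\eta\ell}\leq n^{-2}$. Summing over such $\ell<n$ gives
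the upper bound.

For the lower bound, let $\ell=\lfloor(\log n)/(250\eta)\rfloor$,
which we may assume is positive. We have
$\eta\geq1-\e\lambda\geq\e(\log n)^{-2}$, and hence
$\eta+80(\log n)^{-2}\leq31\eta$. So \eqref{eq-condition} holds, and
$L(n,\lambda)\geq\ell$ with high probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH25}
E.~A\"id\'ekon and Y.~Hu.
Average-weight percolation on the complete graph.
Preprint, arXiv:2512.23266, 2025.

\bibitem{Aldous98}
D.~Aldous.
On the critical value for ``percolation'' of minimum-weight trees in
the mean-field distance model.
{\em Combin. Probab. Comput.}, 7:1--10, 1998.

\bibitem{Berard08}
J.~B\'erard.
An example of Brunet--Derrida behavior for a branching-selection
particle system on $\mathbb Z$.
Preprint, arXiv:0810.5567, 2008.

\bibitem{BG11}
J.~B\'erard and J.-B.~Gou\'er\'e.
Survival probability of the branching random walk killed below a
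linear boundary.
{\em Electron. J. Probab.}, 16:396--418, 2011.

\bibitem{BBS13}
J.~Berestycki, N.~Berestycki and J.~Schweinsberg.
The genealogy of branching Brownian motion with absorption.
{\em Ann. Probab.}, 41:527--618, 2013.

\bibitem{BD97}
\'E.~Brunet and B.~Derrida.
Shift in the velocity of a front due to a cutoff.
{\em Phys. Rev. E}, 56:2597--2604, 1997.

\bibitem{Ding13}
J.~Ding.
Scaling window for mean-field percolation of averages.
{\em Ann. Probab.}, 41:4407--4427, 2013. arXiv:1110.3361.

\bibitem{DG15}
J.~Ding and S.~Goswami.
Percolation of averages in the stochastic mean field model: the
near-supercritical regime.
{\em Electron. J. Probab.}, 20, no.~124, 1--21, 2015.

\bibitem{DSW15}
J.~Ding, N.~Sun and D.~B.~Wilson.
Supercritical minimum mean-weight cycles.
arXiv:1504.00918, 2015.

\bibitem{MW13}
C.~Mathieu and D.~B.~Wilson.
The min mean-weight cycle in a random network.
{\em Combin. Probab. Comput.}, 22:763--782, 2013.

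\end{thebibliography}

\end{document}
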